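\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cs}{\mathcal{S}}

\title{Characterizing Separating Obstacles\\ by Gluing Paths that Avoid Them}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $s$ and $t$ be points in the plane and let $\cs$ be a set of connected obstacles. Kumar, Lokshtanov, Saurabh, Suri and Xue (SoCG'22) proved that the subsets of $\cs$ separating $s$ from $t$ are exactly those that contain an odd cycle of a certain $\{0,1\}$-labeled multigraph on $\cs$, computable in polynomial time.

We give a simpler proof of this theorem. Earlier proofs extract a separating closed curve from the obstacles and convert it into a cycle. We instead choose, for each obstacle, one $s$--$t$ path that avoids it. The labels record how these paths disagree, and the paths can be glued into one precisely when there is no odd cycle. The argument rests on a single identity modulo~$2$, the handshake lemma, and the even--odd rule for coloring faces. It needs neither the Jordan curve theorem nor general position.
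\end{abstract}

\section{Introduction}

Consider two points $s,t$ and a set $\cs$ of $n$ connected obstacles in the plane. A subset of $\cs$ \emph{separates} $s$ from $t$ if its union meets every curve from $s$ to $t$. Two optimization problems ask about such subsets: \textbf{(i)} in \textsc{Obstacle-removal} one deletes as few obstacles as possible so that the rest do not separate, and \textbf{(ii)} in $2$-\textsc{Points-separation} one looks for a smallest subset that does.

For the first problem, Eiben and Lokshtanov~\cite{EL20} proved fixed-parameter tractability, and Kumar, Lokshtanov, Saurabh and Suri~\cite{KLSS21} found a constant factor approximation. For the second, Cabello and Giannopoulos~\cite{CG16} gave a polynomial time algorithm. Adapting their arguments, Cabello and Kerber~\cite{CK15} showed that compact convex obstacles separate exactly when their intersection graph has a closed walk whose drawing crosses the segment $st$ an odd number of times.

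Kumar, Lokshtanov, Saurabh, Suri and Xue~\cite{KLSSX22} proved a characterization of this kind for general connected obstacles, and derived algorithms for both problems from it. Spalding-Jamieson and Naredla~\cite{SN25} later gave a version in terms of paths in a double cover of the plane punctured at $s$ and $t$, a space they found implicit in~\cite{KLSS21}. Lynch and Spalding-Jamieson~\cite{LS25} used that version to design subquadratic approximation algorithms.

\paragraph*{Our Results and Techniques}
We give a new proof of the main theorem of~\cite{KLSSX22}. Call a cycle in a multigraph with edge labels in $\{0,1\}$ \emph{odd} if its labels have odd sum.

\begin{theorem}[{\cite[Theorem~1]{KLSSX22}}]\label{thm:main}
Given $\cs$, $s$ and $t$, one can compute in polynomial time a multigraph $G$ on the vertex set $\cs$, with edge labels in $\{0,1\}$, that has the following property. For every $\cs'\subseteq\cs$, the set $\cs'$ separates $s$ from $t$ if and only if $G[\cs']$ has an odd cycle.
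\end{theorem}

The proof in~\cite[Section~3]{KLSSX22} first extracts a simple closed separating curve from the boundary of the union of the obstacles. It then quotes the parity form of the Jordan curve theorem, cuts the curve into arcs, and reroutes each arc through a reference point of its obstacle, keeping all crossings with a reference curve transverse. The converse assembles a closed curve from a cycle. The labels are computed by a parity-constrained search in a separate arrangement for each pair of obstacles. The proofs in~\cite{CK15,SN25} also pass through a separating boundary curve and convert it into a walk.

We bypass these steps by describing the sets that do \emph{not} separate. Fix an $s$--$t$ path $\pi$. For an obstacle $S$, take an $s$--$t$ path $\pi_S$ avoiding $S$, and let $x_S$ be the indicator function of the region between $\pi$ and $\pi_S$. Flipping $\pi$ across this region moves it off $S$. Since $S$ is connected, any other region that does so agrees near $S$ with this one or with its complement. Each obstacle thus leaves one bit of freedom. Moving $\pi$ off several obstacles at once amounts to choosing these bits consistently, and the consistency equations are the edges of $G$.

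The ingredients are classical. Combining two paths by adding the boundary of part of the region between them is the idea behind Alexander's lemma in plane topology~\cite{Ale20,New51}; our proof carries it out for many connected sets simultaneously. The same planar duality underlies Hadlock's maximum cut algorithm~\cite{Had75}, and the link between two-variable equations and odd cycles is Harary's balance theorem~\cite{Har53}. Treating obstacles as connected node sets of a plane graph follows~\cite{EL20,KLSS21}, and the latter paper also passes to the faces of that graph. Our contribution is the construction of $G$ from avoiding paths, and the proof that results.

\section{Preliminaries}

We fix the input model and prove the two elementary facts that we use. All sums are modulo~$2$. In particular, the sum of two edge sets is their symmetric difference. Paths are identified with their edge sets. In a multigraph, a loop and a pair of parallel edges both count as cycles.

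\subparagraph*{Graphs and Arrangements}
As in~\cite{KLSSX22}, the arrangement of the obstacle boundaries is assumed to have polynomial size and to be computable in polynomial time. We may assume $s\ne t$, since otherwise $G$ only needs a loop labeled $1$ at each obstacle containing $s$. Insert $s$ and $t$ into the arrangement as vertices. Its vertices, open edges and open faces are called \emph{cells}, and each obstacle is a union of cells. Obstacles may have holes, be curves, touch each other, or contain $s$ or $t$.

Let $H$ be the graph with one \emph{node} per cell, in which two cells are adjacent when one lies on the boundary of the other. It is planar, being drawn in the manner of a dual graph: each node is placed in its cell, and each edge runs through the higher-dimensional of its two cells. For any set $X$ of cells, the components of $H[X]$ correspond both to the components and to the path components of $\bigcup X$. Indeed, two adjacent cells have a path-connected union, while of two nonadjacent cells neither meets the closure of the other.

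Say that an edge set \emph{avoids} an obstacle $S$ if none of its edges has an endpoint in $S$. By the correspondence above, $H$ is connected, every obstacle is a connected set of nodes, and $\cs'$ fails to separate $s$ from $t$ exactly when some $s$--$t$ path in $H$ avoids every $S\in\cs'$. From now on we use only these properties and the planarity of $H$.

\subparagraph*{Colorings of Faces}
Fix a plane drawing of $H$ with polygonal edges. (Every simple planar graph can be drawn in polynomial time, even with straight edges~\cite{FPP90}.) The word \emph{face} will now refer to this drawing. A face \emph{touches} an obstacle $S$ if a node of $S$ lies on its boundary. A \emph{coloring} is a function $x$ from the faces to $\{0,1\}$, and $\partial x$ is the set of edges whose two sides have different colors. Note that $\partial(x+y)=\partial x+\partial y$.

\begin{fact}[even--odd rule]\label{fact:color}
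An edge set $Z$ of $H$ equals $\partial x$ for some coloring $x$ if and only if every node has even degree in $Z$. Such an $x$ can be found in polynomial time.
\end{fact}

\begin{proof}
Going once around a node, the color changes an even number of times. So all degrees in $\partial x$ are even.

Conversely, let all degrees in $Z$ be even. Then $Z$ is drawn as a finite set of segments, an even number of which end at any given point. Choose coordinates so that none is vertical. For a point $z$ not on $Z$, let $x(z)$ be the parity of the number of these segments met by the downward ray from $z$, where a segment includes its left endpoint but not its right one. As $z$ moves without meeting $Z$, the set of segments met changes only when the ray passes an endpoint. There the segments going left are exchanged with those going right, and these two numbers have the same parity. Hence $x$ is constant on each face and agrees on the two sides of each edge outside $Z$. A short vertical step across an edge of $Z$ changes $x$ by one. Thus $\partial x=Z$.

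To compute such a coloring, color one face arbitrarily and propagate across edges, switching color exactly at the edges of $Z$. This gives $x$ or $x+1$.
\end{proof}

\subparagraph*{Labels and Equations}
A labeled edge can be read as an equation between bits placed at its two ends.

\begin{fact}[Harary~\cite{Har53}]\label{fact:balance}
A labeled multigraph has no odd cycle if and only if its vertices can be given bits $b_v$ such that every edge $uv$ has label $b_u+b_v$.
\end{fact}

\begin{proof}
Given such bits, the labels around any cycle sum to $0$. Conversely, choose bits satisfying the equations of a maximal spanning forest, working outward from a root in each tree. An edge whose equation fails closes an odd cycle with the forest.
\end{proof}

\section{Labeled Graph of Obstacles}

\subparagraph*{\boldmath Constructing the graph $G$}
The vertex set is $\cs$. Fix any $s$--$t$ path $\pi$ in $H$.
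\begin{itemize}
\item For each $S\in\cs$, search $H$ for an $s$--$t$ path $\pi_S$ that avoids $S$. If there is one, then all degrees in $\pi+\pi_S$ are even, and Fact~\ref{fact:color} gives a coloring $x_S$ with $\partial x_S=\pi+\pi_S$. If there is none, put a loop labeled $1$ at $S$ and set $x_S=0$.
\item For every two distinct obstacles $S,T$ and every face $f$ touching both, add an edge $ST$ labeled $x_S(f)+x_T(f)$.
\end{itemize}
This takes one path search and one coloring per obstacle, and creates at most $n^2$ edges per face. The running time is therefore polynomial.

\begin{lemma}\label{lem:main}
For every $\cs'\subseteq\cs$, some $s$--$t$ path in $H$ avoids all members of $\cs'$ if and only if $G[\cs']$ has no odd cycle.
\end{lemma}

\begin{proof}
If a member of $\cs'$ has a loop, both statements are false. So assume that $\pi_S$ exists for every $S\in\cs'$. We show that the following are equivalent.
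\begin{enumerate}
\item[(a)] Some $s$--$t$ path avoids every $S\in\cs'$.
\item[(b)] There is a coloring $x$ such that $\pi+\partial x$ avoids every $S\in\cs'$.
\item[(c)] There are a coloring $x$ and bits $b_S$ such that $x(f)=x_S(f)+b_S$ whenever $f$ touches $S\in\cs'$.
\item[(d)] There are bits $b_S$ such that $b_S+b_T=x_S(f)+x_T(f)$ whenever $f$ touches both $S,T\in\cs'$.
\end{enumerate}
This suffices because, by Fact~\ref{fact:balance}, (d) says that $G[\cs']$ has no odd cycle.

\smallskip
(a)$\Leftrightarrow$(b). If $\rho$ is a path as in (a), then all degrees in $\pi+\rho$ are even, so $\rho=\pi+\partial x$ for some $x$ by Fact~\ref{fact:color}. Conversely, by the same fact, the nodes of odd degree in $\pi+\partial x$ are exactly $s$ and $t$. By the handshake lemma they lie in the same component, so $\pi+\partial x$ contains an $s$--$t$ path.

\smallskip
(b)$\Leftrightarrow$(c). For any coloring $x$ and any $S\in\cs'$, the choice of $x_S$ gives
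\[
\pi+\partial x \;=\; \pi_S+\partial(x+x_S).
\]
Since $\pi_S$ avoids $S$, the left side avoids $S$ if and only if $\partial(x+x_S)$ does. The latter means that $x+x_S$ is constant on the faces around each node of $S$. As $S$ is connected and adjacent nodes share a face, this holds if and only if $x+x_S$ takes a single value $b_S$ on all faces touching $S$.

\smallskip
(c)$\Leftrightarrow$(d). Given the bits, (c) prescribes the color of a face once for each member of $\cs'$ that it touches. A suitable $x$ exists if and only if these prescriptions agree at every face, which is (d).
\end{proof}

Since $G$ is built in polynomial time, Lemma~\ref{lem:main} completes the proof of Theorem~\ref{thm:main}.

\section{Application to Obstacle Removal and Point Separation}

Our graph need not coincide with the one in~\cite{KLSSX22}. Their reductions of $2$-\textsc{Points-separation} to finding a shortest odd cycle, and of \textsc{Obstacle-removal} to hitting all odd cycles, use only Theorem~\ref{thm:main}. We close by checking two further properties used in their Sections~4 and~5.

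Their constant factor approximation needs the underlying simple graph to be an intersection graph of connected regions in the plane. For our $G$, take as the region of $S$ its nodes together with all open faces touching it. This region is connected, and two regions meet exactly when some face touches both obstacles.

Their first algorithm for separating $p$ pairs of points needs one multigraph carrying $p$ labelings, which they build in time $2^{O(p)}n^{O(1)}$. Our construction supplies such a multigraph in polynomial time, although this does not change the running time of the whole algorithm.

\begin{corollary}
Given $\cs$ and pairs $(s_1,t_1),\dots,(s_p,t_p)$ with $s_i\neq t_i$, one can compute in time polynomial in $n$ and $p$ a multigraph $G$ on $\cs$ with $p$ labelings, such that $\cs'\subseteq\cs$ separates $s_i$ from $t_i$ if and only if $G[\cs']$ has a cycle that is odd in the $i$-th labeling.
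\end{corollary}

\begin{proof}
Insert all the points into the arrangement before forming $H$. Run the construction for each pair, and add a loop labeled $0$ at every obstacle that has no loop. Each run produces one loop per obstacle and one edge $ST$ per face touching both $S$ and $T$, so the runs differ only in their labels. Now apply Lemma~\ref{lem:main} to each run.
\end{proof}

\end{document}
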